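\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\begin{document}
\title{Defining $\Z$ in all number fields at once}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct one universal formula with six parameters which, for suitable values of the parameters, defines $\Z$ in any given number field. We also give an $\exists\forall$-formula and an $\forall\exists$-formula, both without parameters, each of which defines $\Z$ in every number field. No existential or universal formula can do this, so the quantifier complexity of $\Z$ over the class of number fields is determined. The same method shows that every subfield of a number field is universally definable with 9 quantifiers, and its ring of integers with 10.\footnote{2020 {\em Mathematics Subject Classification.} Primary 11U05; Secondary 11U09, 11G05, 11R52.\newline
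{\em Key words and phrases.} Uniform definability, diophantine set, number field, quaternion algebra, elliptic curve.}
\end{abstract}

\section{One universal formula defines $\Z$ in every number field}

Julia Robinson proved that the first-order theory of a number field $K$ is undecidable by defining $\Z$ in $K$ ([Ro]). Her formula varies with $K$. Rumely later found a single formula, with many changes of quantifiers, that works for all $K$ ([Ru]). In this paper we determine how few changes such a formula can have. All formulas are in the language of rings, and a set is called {\bf diophantine} if it is defined by an existential formula.

Much is known about the ring of integers $\OO_K$. Poonen defined it in all number fields by one $\forall\exists$-formula ([P2]). Koenigsmann defined $\Z$ in $\Q$ by a universal formula ([K]), Park did the same for $\OO_K$ in $K$ ([Pa]), and Daans showed that 10 universal quantifiers suffice ([D2]). For $K\neq\Q$ these results do not separate $\Z$ from $\OO_K$.

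Very recently, following OpenAI's negative solution of Hilbert's 10th problem over $\Q$ ([OAI]), Bhargava and Burungale have shown that $\Z$ is diophantine in $\Q$ ([BB1]) and then in each number field ([BB2]). It follows that $\Z$ is also universally definable in each single $K$. The defining equations depend on $K$, however, and we know of no bound on their number of variables that is independent of $K$. Some dependence on the field is unavoidable:
\medskip\\
{\bf Observation 0.} {\em No existential formula and no universal formula without parameters defines $\Z$ in all number fields.}
\medskip\\
{\em Proof:} The set defined in $\overline\Q$ by an existential formula is the union of the sets it defines in the number fields. So $\Z$ or $\overline\Q\setminus\Z$ would be definable in $\overline\Q$, whose definable subsets are finite or cofinite.\qed
\medskip

Our first result confines this dependence to six elements of $K$.

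\begin{theorem}\label{main}
There is a polynomial $g\in\Z[t;p_1,\ldots,p_6;x_1,\ldots,x_n]$ with the following property. Every number field $K$ has a point $\pi\in K^6$ for which
$$\Z=\{t\in K\mid \forall x_1,\ldots,x_n\in K\;\; g(t;\pi;x_1,\ldots,x_n)\neq0\}.$$
\end{theorem}

Geometrically, this reads as follows.
\medskip\\
{\bf Theorem 1'.} {\em There is a morphism $V\to\mathbb A^1\times\mathbb A^6$ of affine $\Q$-varieties such that, for every number field $K$, the image of $V(K)$ meets some line $K\times\{\pi\}$ exactly in $(K\setminus\Z)\times\{\pi\}$.}
\medskip

The parameters can be removed at the cost of one change of quantifiers, in either order. By Observation 0 this is best possible.

\begin{theorem}\label{free}
There are an $\exists\forall$-formula and an $\forall\exists$-formula, both without parameters, each of which defines $\Z$ in every number field.
\end{theorem}

\begin{corollary}\label{undec}
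Each recursively enumerable subset of $\Z^k$ is defined in all number fields by one $\exists\forall$-formula. For every non-empty class $\mathcal C$ of number fields, the set of $\forall\exists$-sentences true throughout $\mathcal C$ is undecidable.
\end{corollary}
{\em Proof:} By the theorem of Davis, Putnam, Robinson and Matiyasevich, a recursively enumerable set $S$ is diophantine in $\Z$. Restrict all variables of such a definition to $\Z$ by the $\exists\forall$-formula of Theorem \ref{free}. This proves the first claim. For the second, take $S\subseteq\Z$ undecidable. The statements `$m\notin S$' then form a computable sequence of $\forall\exists$-sentences whose truth does not depend on the number field.\qed
\medskip

If the formula is allowed to vary with $K$, the number of quantifiers can be kept small: 10 suffice for $\Z$ in every number field (Proposition \ref{sub}). We do not obtain an {\em existential} analogue of Theorem \ref{main}; see Question \ref{q}. Our proofs use nothing from [OAI], [BB1] or [BB2]. They do rely on the following theorem, proved independently by Koymans--Pagano ([KP]) and Zywina ([Z]).
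\medskip\\
{\bf Rank One Theorem.} {\em Over every number field $K$ there is an elliptic curve $E$ such that $E(K)$ has rank $1$.}

\section{The proof of Theorem 1}

We have to define $K\setminus\Z$ existentially. Steps 1 and 2 adapt the method of [P2], [K], [Pa] and [D1]: quaternion algebras give diophantine semilocal rings and Jacobson radicals, and reciprocity shows that a place with prescribed properties exists. In Step 3 we approximate rational numbers by quotients of formal parameters on an elliptic curve of rank one, as is done in [P1] and [CPZ].

Such approximations are normally combined with a height bound to prove that an element {\em is} rational, and that bound depends on the field. We use them to prove that an element $t$ is {\em not} rational. For this it suffices to exhibit an element of $\Q+\Q t$ that is integral above $3$ and is not congruent to a rational integer modulo $3$. No heights are involved.

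Throughout, $K$ is a number field. For a finite place $v$ we write $K_v\supseteq\OO_v\supseteq\mm_v$ for the completion, its valuation ring and the maximal ideal. The place is {\em dyadic} if $v\mid2$. For a finite set $\Sigma$ of finite places put
$$R_\Sigma:=\{x\in K\mid v(x)\geq0\mbox{ for all }v\in\Sigma\},$$
so $R_\emptyset=K$. A set depending on $K$ and on some elements of $K$ is {\em uniformly diophantine} if it is defined by one existential formula, the same for all $K$, with these elements as its only parameters.

\subsection*{{\em Step 1:} Semilocal rings and their radicals}

For $a,b\in K^\times$ let $H_{a,b}$ be the quaternion algebra generated by $\alpha,\beta$ with $\alpha^2=a$, $\beta^2=b$ and $\alpha\beta=-\beta\alpha$. Let $\Delta_{a,b}$ be the set of places at which it ramifies. We call $(a,b)$ {\em admissible} if $ab\neq0$ and $a$ is a sum of four squares in $K$. Put
$$S_{a,b}:=\{2x_1\mid x_1^2-ax_2^2-bx_3^2+abx_4^2=1,\ x_i\in K\},\qquad T_{a,b}:=S_{a,b}+S_{a,b}.$$
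We use the following
\medskip\\
{\bf Facts}
{\em \begin{description}
\item[(Q1)] An element of $K^\times$ is a sum of four squares if and only if it is totally positive. So for admissible $(a,b)$ all places in $\Delta_{a,b}$ are finite.
\item[(Q2)] $\Delta_{a,b}$ is finite of even cardinality. Every finite set of finite places of even cardinality is the ramification set of a quaternion algebra over $K$.
\item[(Q3)] If $v\in\Delta_{a,b}$ is finite and not dyadic, then $v(a)$ or $v(b)$ is odd. If $v$ is dyadic, then $1+8\OO_v\subseteq(K_v^\times)^2$.
\item[(Q4)] If $(a,b)$ is admissible, then $T_{a,b}=R_{\Delta_{a,b}}$.
\end{description}}
\noindent
(Q1)--(Q3) are classical ([OM], \S\S63, 66, 71). (Q4) is [Pa], Proposition 2.3, which extends results of [P2] and [K]; see also [D1].

\begin{lemma}\label{pres}
Let $H$ be a quaternion algebra over $K$ that splits at all real places. Let $\Sigma$ be a finite set of finite places, and let $c,d\in K^\times$ be such that $H\otimes K_v\cong H_{c,d}\otimes K_v$ for $v\in\Sigma$. Then $H\cong H_{a,b}$ for an admissible pair $(a,b)$ such that $a/c$ and $b/d$ are squares in $K_v$ for all $v\in\Sigma$.
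\end{lemma}
{\em Proof:} For $v\in\Sigma$ choose anticommuting pure quaternions $\alpha_v,\beta_v\in H\otimes K_v$ with squares $c,d$. For real $v$ choose them with squares $1,1$. Approximate the $\alpha_v$ and the $\beta_v$ by pure quaternions $\alpha,\beta'\in H$. The elements $\alpha^2$ and $\alpha\beta'+\beta'\alpha$ lie in $K$, and the latter is small at the places considered. So
$$\beta:=\beta'-\frac{\alpha\beta'+\beta'\alpha}{2\alpha^2}\,\alpha$$
is a pure quaternion that anticommutes with $\alpha$ and is close to each $\beta_v$. Square classes are open in $K_v^\times$. Hence $a=\alpha^2$ and $b=\beta^2$ are as required once the approximation is close enough.\qed
\medskip

The next definition is a variant of the one in [K], Step 3.

\begin{definition}
For admissible $(a,b)$ and $c\in K^\times$, write $T=T_{a,b}$ and put
\begin{itemize}
\item $I^c:=\{y\in K\mid\exists s\in K^\times:\ y\in cs^2T\mbox{ and }1+cs^2\in(K^\times)^2\cdot T^\times\}$,
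\item $J_{a,b}:=\{y\in K\mid\exists e\in K:\ ey\in I^a\cap I^b\mbox{ and }2(1-e)\in I^a\cap I^b\}$.
\end{itemize}
\end{definition}
Both sets are uniformly diophantine.

\begin{lemma}\label{rad}
$J_{a,b}=\{y\in K\mid v(y)>0\mbox{ for all non-dyadic }v\in\Delta_{a,b}\}$.
\end{lemma}
{\em Proof:} Write $\Delta=\Delta_{a,b}$. By (Q4) and weak approximation, $(K^\times)^2\cdot T^\times$ consists of the elements of $K^\times$ that have even value at all $v\in\Delta$. We first show that
$$I^c=\{y\in K\mid v(y)>0\mbox{ for all }v\in\Delta\mbox{ with }v(c)\mbox{ odd}\}.$$
Let $y\in I^c$ with witness $s$, and let $v\in\Delta$ with $v(c)$ odd. Then $v(cs^2)$ is odd while $v(1+cs^2)$ is even. This forces $v(cs^2)>0$, and so $v(y)>0$. Conversely, let $y$ lie in the right hand side. Choose $s\in K^\times$ with $1+cs^2\ne0$ such that, for $v\in\Delta$,
$$v(cs^2)=1\mbox{ if $v(c)$ is odd},\qquad v(cs^2)<\min\{0,v(y)\}\mbox{ if $v(c)$ is even}.$$
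This $s$ witnesses $y\in I^c$.

Now let $y\in J_{a,b}$ with witness $e$, and let $v\in\Delta$ be non-dyadic. By (Q3), $I^a\cap I^b\subseteq\mm_v$. Thus $e\in1+\mm_v$ and $v(y)=v(ey)>0$. Conversely, suppose $v(y)>0$ at all non-dyadic $v\in\Delta$. Then any $e$ that is close enough to $1$ at these places, and close enough to $0$ at the dyadic ones, witnesses $y\in J_{a,b}$.\qed

\subsection*{{\em Step 2:} Detecting a common zero}

\begin{definition}\label{par}
A tuple $\pi=(a,b,c,d,A,B)\in K^6$ is a {\em parameter} if $(a,b)$ is admissible and $cd(4A^3+27B^2)\neq0$. We then write $T=T_{a,b}$, and $E$ denotes the elliptic curve $y^2=x^3+Ax+B$. The parameter is {\em good} if
\begin{enumerate}
\item[(G1)] $\Delta_{a,b}$ contains all places above $2$ and $3$,
\item[(G2)] $\Delta_{c,d}$ contains an odd number of dyadic places, and
\item[(G3)] $A,B\in\OO_K$ and $E(K)$ has rank $1$.
\end{enumerate}
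\end{definition}
Every number field has a good parameter. Indeed, (G1) and (G2) can be arranged by (Q2) and Lemma \ref{pres} with $\Sigma=\emptyset$. For (G3), use the Rank One Theorem and replace $(A,B)$ by $(m^4A,m^6B)$ for a suitable integer $m$.

We shall keep track of which statements remain true for parameters that are not good, because Section 4 depends on this.

\begin{definition}
For a parameter $\pi$ put $U:=(K^\times)^2\cdot(1+8T)$ and
$$N_\pi:=\{(y_1,y_2)\in K^2\mid y_1,y_2\in J_{a',b'}\mbox{ for some admissible }(a',b')\in cU\times dU\}.$$
\end{definition}
This set is uniformly diophantine.

\begin{lemma}\label{zero}
Let $\pi$ be a parameter and let $y_1,y_2\in K$.
\begin{enumerate}
\item[(a)] If $y_1,y_2\in\mm_v$ for some non-dyadic finite place $v$, then $(y_1,y_2)\in N_\pi$.
\item[(b)] If $\pi$ is good, the converse holds.
\end{enumerate}
\end{lemma}
{\em Proof:} (a) First note that $U$ contains each $h\in K^\times$ that is a square at all dyadic places. To see this, choose $s\in K^\times$ such that $hs^2$ is close to $1$ at the dyadic places and close to $0$ at the other places in $\Delta_{a,b}$. Then $hs^2\in1+8T$ by (Q4).

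Let $\Sigma_0$ be the set of dyadic places in $\Delta_{c,d}$. One of $\Sigma_0$ and $\Sigma_0\cup\{v\}$ has even cardinality, so it is the ramification set of a quaternion algebra $H$. At every dyadic place, $H$ is locally isomorphic to $H_{c,d}$. By Lemma \ref{pres} and the previous paragraph, $H\cong H_{a',b'}$ with $(a',b')\in cU\times dU$ admissible. The only non-dyadic place that can lie in $\Delta_{a',b'}$ is $v$. Hence $y_1,y_2\in J_{a',b'}$ by Lemma \ref{rad}.

(b) Let $(a',b')$ witness $(y_1,y_2)\in N_\pi$. By (G1), (Q3) and (Q4), the elements of $U$ are squares at all dyadic places. So $\Delta_{a',b'}$ contains the same dyadic places as $\Delta_{c,d}$, and by (G2) their number is odd. By (Q1) and (Q2), $\Delta_{a',b'}$ must also contain a non-dyadic finite place $v$. Lemma \ref{rad} gives $y_1,y_2\in\mm_v$.\qed

\subsection*{{\em Step 3:} Approximating the plane $\Q+\Q t$}

On $E:y^2=x^3+Ax+B$ we use the coordinates $z=-x/y$ and $w=-1/y$. They identify a Zariski open neighbourhood of the origin $O=(0,0)$ with the affine curve
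\begin{equation}\label{chart}
w=z^3+Azw^2+Bw^3.
\end{equation}
Let $v$ be a place above the prime $p$, and suppose $A,B\in\OO_v$. For a non-zero ideal $\mathfrak a\subseteq\mm_v$, let $E_v(\mathfrak a)$ be the set of solutions of (\ref{chart}) with $z,w\in\mathfrak a$. We need the following
\medskip\\
{\bf Facts}
{\em \begin{description}
\item[(E1)] $E_v(\mathfrak a)$ is an open subgroup of the profinite group $E(K_v)$.
\item[(E2)] If $P\in E_v(\mm_v)$ and $n\in\Z$, then $w(P)\in z(P)^3\OO_v$ and
$$z(nP)\in n\,z(P)+z(P)^2\OO_v.$$
\item[(E3)] $E_v(p^2\OO_v)$ is torsion-free. For odd $p$, so is $E_v(p\OO_v)$.
\end{description}}
\noindent
These are properties of the formal group of the equation; see [Si], IV.1, IV.2.3, IV.3.2, IV.6.1 and VII.2.2. They hold for any equation with integral coefficients, minimal or not.

\begin{definition}\label{M}
Let $p$ be an odd prime, let $\Sigma$ be a finite set of finite places, and write $R=R_\Sigma$. For $t\in K$, let $M_{p,R}(t)$ be the set of all $u\in R$ of the form
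$$u=\frac{tz_0-z_1}{z_2},$$
where $(z_i,w_i)\in K^2$, for $i=0,1,2$, are solutions of {\em (\ref{chart})} with $z_2\neq0$ and
\begin{equation}\label{small}
z_i,\,w_i\in pR,\qquad z_i^2,\,tz_i^2\in pz_2R\qquad(i=0,1,2).
\end{equation}
\end{definition}

\begin{proposition}\label{plane}
With this notation:
\begin{enumerate}
\item[(a)] Suppose $E(K)$ is infinite. For every $u_0\in(\Q+\Q t)\cap R$ there is a sequence in $M_{p,R}(t)$ that converges to $u_0$ at every finite place.
\item[(b)] Suppose $E(K)$ has rank $1$ and $A,B\in R$. For every $u\in M_{p,R}(t)$ there is $u_0\in\Q+\Q t$ such that $u-u_0\in p\OO_v$ for all $v\in\Sigma$ above $p$.
\end{enumerate}
\end{proposition}
{\em Proof:} (a) Write $u_0=(tn_0-n_1)/n_2$ with $n_i\in\Z$ and $n_2\neq0$. By the Mordell--Weil theorem there is $P\in E(K)$ of infinite order. Put $G_m:=m!\,P$. For each finite place $v$ the group $E(K_v)$ is profinite, so $G_m\to O$ in $E(K_v)$, while $G_m\ne O$. The function $z$ is a local parameter at $O$, and multiplication by $n$ has derivative $n$ at $O$. Hence
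$$z(nG_m)/z(G_m)\to n\quad\mbox{in }K_v$$
for each $n\in\Z$. This needs no integrality of $A$ and $B$.

For large $m$, let $(z_i,w_i)$ be the coordinates of $n_iG_m$. Then $z_2\ne0$, and at every finite place
$$z_i\to0,\qquad w_i\to0,\qquad \frac{z_i^2}{z_2}\to0,\qquad \frac{tz_0-z_1}{z_2}\to u_0.$$
Since $\Sigma$ is finite and each $\OO_v$ is open, all conditions of Definition \ref{M} hold for large $m$.

(b) We may assume that the set $\Sigma_p$ of places in $\Sigma$ above $p$ is non-empty. Let $P_i=(z_i,w_i)$ witness $u\in M_{p,R}(t)$, and let $\Gamma\subseteq E(K)$ be the group generated by $P_0,P_1,P_2$. By (\ref{small}) and (E1), $\Gamma\subseteq E_v(p\OO_v)$ for $v\in\Sigma_p$. So $\Gamma$ is torsion-free by (E3). It is finitely generated, non-trivial and of rank at most $1$, hence infinite cyclic. Let $G$ be a generator, write $P_i=n_iG$, and put
$$\zeta:=z(G),\qquad u_0:=\frac{tn_0-n_1}{n_2}.$$
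Here $n_2\neq0$ because $z_2\neq0$. These choices do not refer to any place.

Now fix $v\in\Sigma_p$. The ideal $\mathfrak a:=z_0\OO_v+z_1\OO_v+z_2\OO_v$ is generated by one of the $z_i$. By (E2) all $P_i$ lie in $E_v(\mathfrak a)$, and so does $G$, by (E1). Thus $\zeta\in\mathfrak a$, and (\ref{small}) gives $\zeta^2,t\zeta^2\in pz_2\OO_v$. By (E2),
$$tz_0\equiv tn_0\zeta,\qquad z_1\equiv n_1\zeta,\qquad z_2\equiv n_2\zeta\pmod{pz_2\OO_v}.$$
Put $\epsilon:=n_2\zeta/z_2$. Dividing the congruences by $z_2$ yields
$$\epsilon\equiv1,\qquad u\equiv u_0\epsilon\pmod{p\OO_v}.$$
As $u\in\OO_v$ and $\epsilon$ is a unit, $u_0\in\OO_v$. Therefore $u\equiv u_0\pmod{p\OO_v}$.\qed

\subsection*{{\em Step 4:} The complement of $\Z$}

\begin{definition}
For a parameter $\pi$, let $X_\pi$ be the set of $t\in K$ that satisfy at least one of the following conditions:
\begin{enumerate}
\item[(X1)] $\frac12\in tT+T$;
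\item[(X2)] $t\neq0$ and $(t^{-1},t^{-1})\in N_\pi$;
\item[(X3)] there is $u\in M_{3,T}(t)\setminus\{0,1,2\}$ with $\bigl(3,\frac{3}{u-j}\bigr)\in N_\pi$ for $j=0,1,2$.
\end{enumerate}
\end{definition}
Here $M_{3,T}$ makes sense by (Q4). The sets $T$, $N_\pi$ and $M_{3,T}(t)$ are uniformly diophantine, and hence so is $X_\pi$.

\begin{proposition}\label{X}
Let $\pi$ be a parameter.
\begin{enumerate}
\item[(a)] If $E(K)$ is infinite, then $K\setminus\Z\subseteq X_\pi$.
\item[(b)] If $\pi$ is good, then $X_\pi=K\setminus\Z$.
\end{enumerate}
\end{proposition}
{\em Proof:} (a) Let $t\in\Q\setminus\Z$. If the denominator of $t$ is even, then $\frac12\in t\Z+\Z$, so (X1) holds. Otherwise an odd prime divides the denominator, and (X2) holds by Lemma \ref{zero}(a).

Now let $t\in K\setminus\Q$. The group $\Lambda:=\OO_K\cap(\Q+\Q t)$ is free of rank $2$, and $\Lambda/\Z$ is torsion-free because $\OO_K\cap\Q=\Z$. So $\Lambda$ has a basis $1,u_0$. For $j=0,1,2$, the element $(u_0-j)/3$ lies in $\Q+\Q t$ but not in $\Lambda$, and hence not in $\OO_K$. Since it is integral away from $3$, there is a place $v_j\mid3$ with
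$$v_j(u_0-j)<v_j(3).$$
We have $u_0\in\OO_K\subseteq T$. So, by Proposition \ref{plane}(a), some $u\in M_{3,T}(t)$ satisfies the same three inequalities. Then $u\ne j$, and both $3$ and $3/(u-j)$ lie in $\mm_{v_j}$. By Lemma \ref{zero}(a), (X3) holds.

(b) In view of (a), it remains to show that no $t\in\Z$ lies in $X_\pi$. By (G1), $tT+T$ is integral at the dyadic places, so (X1) fails. By Lemma \ref{zero}(b), (X2) would give a finite place with $v(t)<0$, so it fails too.

Finally, let $u\in M_{3,T}(t)\setminus\{0,1,2\}$. Since $t\in\Q$, Proposition \ref{plane}(b), together with (G1) and (G3), gives $u_0\in\Q$ with $u\equiv u_0\pmod{3\OO_v}$ for {\em all} $v\mid3$. As $u\in T$, we have $u_0\in\Z_{(3)}$. Let $j\in\{0,1,2\}$ be the residue of $u_0$ modulo $3$. Then $v(3/(u-j))\leq0$ for all $v\mid3$. By Lemma \ref{zero}(b), $(3,3/(u-j))\notin N_\pi$. So (X3) fails.\qed
\medskip\\
{\em Proof of Theorem \ref{main}:} Take the existential formula that defines $X_\pi$. Replace each inequation $f\neq0$ by $\exists x\,(fx=1)$. Then replace disjunctions $f_1=0\vee f_2=0$ by $f_1f_2=0$, and conjunctions $f_1=0\wedge f_2=0$ by $f_1^2-af_2^2=0$, where $a$ is the first entry of $\pi$. The result has the form $\exists x_1\ldots\exists x_n\;g(t;\pi;x_1,\ldots,x_n)=0$, with $g$ independent of $K$. If $\pi$ is good, then $\Delta_{a,b}\neq\emptyset$, so $a$ is not a square and the replacements do not change the set defined. By Proposition \ref{X}(b), that set is $K\setminus\Z$.\qed

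\section{More universal predicates}

If the formula may depend on $K$, Proposition \ref{plane} can be applied to two places at a time. This gives all subfields, with few quantifiers. Formulas in this section may have parameters from $K$. We use two results of Daans ([D2]): {\em each ring $R_\Sigma$ has an existential definition in $K$ with $3$ quantifiers, and $\OO_K$ has a universal definition in $K$ with $10$ quantifiers.}

\begin{proposition}\label{sub}
Let $F\subseteq K$ be number fields. Then $F$ has a universal definition in $K$ with $9$ quantifiers, and $\OO_F$ has one with $10$ quantifiers. In particular, $10$ universal quantifiers suffice to define $\Z$ in any number field.
\end{proposition}
{\em Proof:} Choose $E$ as in (G3), and an odd prime $p$ that splits completely in $K$. Each place $v\mid p$ gives an embedding $\sigma_v:K\to\Q_p$, and these are all the embeddings of $K$ into $\overline\Q_p$. Hence $K\setminus F$ is the union of the sets
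$$D_{v,v'}:=\{t\in K\mid\sigma_v(t)\neq\sigma_{v'}(t)\},$$
taken over the pairs $v\neq v'$ above $p$ for which $\sigma_v$ and $\sigma_{v'}$ agree on $F$. The members of a finite union can share their existential quantifiers. So it suffices to define each $D_{v,v'}$ with $9$ of them.

Put $R=R_{\{v,v'\}}$, and choose $\omega\in R$ with $\sigma_v(\omega)\equiv0$ and $\sigma_{v'}(\omega)\equiv1$ modulo $p$. We claim that
$$t\in D_{v,v'}\iff M_{p,R}(t)\cap(\omega+pR)\neq\emptyset.$$
`$\Rightarrow$': There are $r_0,r_1\in\Q_p$ with $r_0\sigma_v(t)+r_1=0$ and $r_0\sigma_{v'}(t)+r_1=1$. Approximating them by rational numbers, we find an element of $\Q+\Q t$ in $\omega+pR$. Now apply Proposition \ref{plane}(a).\\
`$\Leftarrow$': By Proposition \ref{plane}(b), some $u_0\in\Q+\Q t$ lies in $\omega+pR$. Then $\sigma_v(u_0)\neq\sigma_{v'}(u_0)$, and so $\sigma_v(t)\neq\sigma_{v'}(t)$.

The right hand side of the claim asserts that there are six elements $z_i,w_i$ which satisfy (\ref{chart}) and $z_2\ne0$, and for which the $13$ elements
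$$\frac{z_i}{p},\quad\frac{w_i}{p},\quad\frac{z_i^2}{pz_2},\quad\frac{tz_i^2}{pz_2}\quad(i=0,1,2),\qquad\frac{tz_0-z_1-\omega z_2}{pz_2}$$
lie in $R$. Call these elements $y_1,\ldots,y_{13}$. Let $\Phi$ be a form of degree $13$ over $\Z$ that reduces modulo $p$ to the norm form of $\mathbb F_{p^{13}}/\mathbb F_p$. Both $v$ and $v'$ have residue field $\mathbb F_p$. So $v(\Phi(y))=13\min_kv(y_k)$, and likewise for $v'$. Thus the $13$ conditions amount to $\Phi(y)\in R$, which takes $3$ further quantifiers. Clearing the denominator $z_2$ takes none. This proves the assertion on $F$.

The assertion on $\OO_F$ follows from $K\setminus\OO_F=(K\setminus F)\cup(K\setminus\OO_K)$.\qed
\medskip

Because the polynomial $g$ of Theorem \ref{main} is the same in every degree, it also applies to some infinite extensions of $\Q$.

\begin{corollary}
Let $K_0\subseteq K_1\subseteq\ldots$ be number fields such that each $K_{i+1}/K_i$ is Galois of odd degree, and let $L$ be their union. Suppose that some elliptic curve over $K_0$ has rank $1$ over every $K_i$. Then $\Z$ is universally definable in $L$.
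\end{corollary}
{\em Proof:} Choose a good parameter $\pi$ for $K_0$ using this curve. In a Galois extension of odd degree, all local degrees are odd, and every place has an odd number of places above it. A quaternion division algebra remains a division algebra in an extension of odd degree. So (G1) and (G2) pass from $K_i$ to $K_{i+1}$, and $\pi$ is good for every $K_i$. The equation $g(t;\pi;x)=0$ is solvable in $L$ if and only if it is solvable in some $K_i$ containing $t$. By the proof of Theorem \ref{main}, this happens exactly when $t\notin\Z$.\qed

\section{Why one change of quantifiers replaces the parameters}

We now prove Theorem \ref{free}. Neither formula has to express that an elliptic curve has rank one. In the first, an unsuitable choice of parameters defines a subset of $\Z$, and we take the union over all choices. In the second, every choice defines a superset of $\Z$, and we take the intersection.

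\begin{proposition}\label{EA}
An element $t$ of a number field $K$ lies in $\Z$ if and only if there are a parameter $\pi$ and a solution $(z,w)\in K^2$ of {\em (\ref{chart})} such that
$$A,B\in T,\qquad z,w\in3T,\qquad z\neq0,\qquad \tfrac13\notin T,\qquad t\notin X_\pi.$$
This condition is expressed by one $\exists\forall$-formula without parameters.
\end{proposition}
{\em Proof:} `$\Rightarrow$': Take a good $\pi$. Then $A,B\in T$ and $\frac13\notin T$, and $t\notin X_\pi$ by Proposition \ref{X}(b). For $(z,w)$ take $m!\,P$, where $P\in E(K)$ has infinite order and $m$ is large.

`$\Leftarrow$': Since $\frac13\notin T$, there is a place $v\mid3$ in $\Delta_{a,b}$. Then $A,B\in\OO_v$, and $(z,w)$ is a non-zero point of $E_v(3\OO_v)$. By (E3) it has infinite order. So $t\in\Z$ by Proposition \ref{X}(a).

Being a parameter is an existential condition, as are the first three displayed conditions. The last two are universal.\qed
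\medskip

The second formula has the same shape as the definition of $\Z$ in rings of integers given in [MRS], with an elliptic curve in place of the unit group.

\begin{proposition}\label{AE}
An element $t$ of a number field $K$ lies in $\Z$ if and only if the following holds. For all $s,b,A,B,z,w\in K$ that satisfy {\em (\ref{chart})} and
$$(1+s^2)\,b\,z\,(4A^3+27B^2)\neq0,$$
there are a solution $(z',w')\in K^2$ of {\em (\ref{chart})} and an element $q\in K$ such that, with $T=T_{1+s^2,b}$,
$$q\in1+AT+BT+zT+wT,\qquad qz',\,qw'\in zT,\qquad q(z'-tz)\in z^2T.$$
This condition is expressed by one $\forall\exists$-formula without parameters.
\end{proposition}
{\em Proof:} The last assertion is clear. Note also that $(1+s^2,b)$ is admissible, so $T=R_\Delta$ with $\Delta=\Delta_{1+s^2,b}$.

`$\Rightarrow$': Let $t\in\Z$, and let $s,b,A,B,z,w$ be given. Put $P=(z,w)$ and
$$\Delta_1:=\{v\in\Delta\mid A,B,z,w\in\mm_v\}.$$
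If $\Delta_1\neq\emptyset$, then $tP$ lies on the curve (\ref{chart}) by (E1), and we take $(z',w')=tP$. Otherwise we take $(z',w')=(0,0)$. By (E2), at each $v\in\Delta_1$ the elements
\begin{equation}\label{three}
z'/z,\qquad w'/z,\qquad (z'-tz)/z^2
\end{equation}
are integral. At each $v\in\Delta\setminus\Delta_1$, one of $A,B,z,w$ has an inverse in $\OO_v$. So the expression $q=1+Ar_1+Br_2+zr_3+wr_4$ vanishes for some $r_1,\ldots,r_4\in\OO_v$. By weak approximation there are $r_1,\ldots,r_4\in T$ for which $q$ is as small as we like at all $v\in\Delta\setminus\Delta_1$. At the places in $\Delta_1$, $q$ is integral. Hence the products of $q$ with the elements (\ref{three}) lie in $T$.

`$\Leftarrow$': Let $t\notin\Z$. There are a prime $p$ and an integer $k\geq2$ such that
\begin{equation}\label{far}
\mbox{no $n\in\Z$ satisfies }t-n\in p^k\OO_v\mbox{ for all }v\mid p.
\end{equation}
If $t\notin\OO_K$, take $p$ below a pole of $t$. If $t\in\OO_K$, take any $p$, and take $k$ so large that the image of $t$ in the free abelian group $\OO_K/\Z$ is not divisible by $p^k$.

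Next we choose $s$ and $b$. For each $v\mid p$, some element $1+s^2$ is a non-square in $K_v$. Otherwise all sums of squares in $K_v$ would be squares, whereas every element of $K_v$ is a sum of squares. By weak approximation, one $s\in K$ serves for all $v\mid p$. By non-degeneracy of the Hilbert symbol and weak approximation again, there is $b\in K^\times$ such that $\Delta$ contains all $v\mid p$.

Finally, choose $E$ of rank $1$, scaled so that $A,B\in p\OO_K$. By (E1) and (E3), the group
$$\Gamma:=\{P\in E(K)\mid P\in E_v(p^k\OO_v)\mbox{ for all }v\mid p\}$$
has finite index in $E(K)$ and is torsion-free. So it is infinite cyclic. Let $P=(z,w)$ be a generator. Then $z\neq0$ by (E2).

Suppose that $z',w',q$ as in the statement exist. At each $v\mid p$ the element $q$ is a unit. Hence $z',w'\in z\OO_v$ and $z'\equiv tz\pmod{z^2\OO_v}$. It follows that $(z',w')\in\Gamma$, say $(z',w')=nP$. By (E2), $z'\equiv nz\pmod{z^2\OO_v}$. So $t-n\in z\OO_v\subseteq p^k\OO_v$ for all $v\mid p$, contradicting (\ref{far}).\qed
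\medskip

Propositions \ref{EA} and \ref{AE} together prove Theorem \ref{free}. Our method certifies that an element is irrational by a congruence, and it gives no existential certificate that an element is rational. We therefore leave open the following

\begin{question}\label{q}
Is there one existential formula which, for suitable values of its parameters, defines $\Z$ in any given number field?
\end{question}

\begin{thebibliography}{MRS}
\bibitem[BB1]{BB1} M. Bhargava, A. Burungale, {\em A Diophantine definition of $\Z$ in $\Q$}, arXiv:2611.16130 (2026).
\bibitem[BB2]{BB2} M. Bhargava, A. Burungale, {\em Hilbert's tenth problem over number fields}, arXiv:2612.08971 (2026). An earlier version treats totally real fields.
\bibitem[CPZ]{CPZ} G. Cornelissen, T. Pheidas, K. Zahidi, {\em Division-ample sets and the Diophantine problem for rings of integers}, J. Th\'eor. Nombres Bordeaux {\bf 17} (2005), 727--735.
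\bibitem[D1]{D1} N. Daans, {\em Universally defining finitely generated subrings of global fields}, Doc. Math. {\bf 26} (2021), 1851--1869.
\bibitem[D2]{D2} N. Daans, {\em Universally defining $\Z$ in $\Q$ with 10 quantifiers}, J. London Math. Soc. {\bf 109} (2024), e12864.
\bibitem[K]{K} J. Koenigsmann, {\em Defining $\Z$ in $\Q$}, Ann. of Math. {\bf 183} (2016), 73--93.
\bibitem[KP]{KP} P. Koymans, C. Pagano, {\em Elliptic curves of rank one over every number field}, arXiv:2505.16910 (2025).
\bibitem[MRS]{MRS} B. Mazur, K. Rubin, A. Shlapentokh, {\em Defining $\Z$ using unit groups}, Acta Arith. {\bf 214} (2024), 235--255.
\bibitem[OAI]{OAI} OpenAI, {\em Hilbert's tenth problem over the rational numbers}, preprint (2026).
\bibitem[OM]{OM} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.
\bibitem[Pa]{Pa} J. Park, {\em A universal first-order formula defining the ring of integers in a number field}, Math. Res. Lett. {\bf 20} (2013), 961--980.
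\bibitem[P1]{P1} B. Poonen, {\em Using elliptic curves of rank one towards the undecidability of Hilbert's tenth problem over rings of algebraic integers}, Lecture Notes in Comput. Sci. {\bf 2369}, Springer, 2002, 33--42.
\bibitem[P2]{P2} B. Poonen, {\em Characterizing integers among rational numbers with a universal-existential formula}, Amer. J. Math. {\bf 131} (2009), 675--682.
\bibitem[Ro]{Ro} J. Robinson, {\em The undecidability of algebraic rings and fields}, Proc. Amer. Math. Soc. {\bf 10} (1959), 950--957.
\bibitem[Ru]{Ru} R. Rumely, {\em Undecidability and definability for the theory of global fields}, Trans. Amer. Math. Soc. {\bf 262} (1980), 195--217.
\bibitem[Si]{Si} J. H. Silverman, {\em The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.
\bibitem[Z]{Z} D. Zywina, {\em Rank one elliptic curves and rank stability}, arXiv:2505.16960 (2025).
\end{thebibliography}
\end{document}
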